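# Wait-Free Concurrent Disjoint Sets with Set Values

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe a linearizable, wait-free union-find structure in which every set carries a value, such as its size. It uses single-word compare-and-swap and randomization. For $n$ elements and any commutative monoid of values, every operation takes $O(\log n)$ steps with high probability, whatever the number of processes. For values such as sizes, sums and minima, a second version performs $m$ operations by $p$ processes in $O(m(\alpha(n,m/n)+\log p))$ expected total work, which is optimal when $m=O(n)$. This solves the set-value problem of Jayanti and Tarjan without relaxing linearizability. The construction adapts the indirection nodes, tombs and helping of concurrent hash tries.

## 1. Introduction

A union-find structure maintains a partition of $n$ elements while sets are merged. Applications often need some information about each set, such as its size, its total weight or its least element. Sequentially this is free: the information is stored at the root and updated during a link.

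The best concurrent algorithms are due to Jayanti and Tarjan [11]. They take $O(\log n)$ steps per operation and
$$O\big(m(\alpha(n,m/np)+\log(np/m+1))\big)$$
total work, where $\alpha$ is the inverse Ackermann function. They do not maintain set values. In their closing section, Jayanti and Tarjan observe that updating the new root serializes the links into it and can cost $\Omega(np)$ work. They leave open whether values can be maintained with work quasilinear in $m$ and logarithmic in $p$, and suggest that this may require relaxing linearizability.

We solve this problem using an idea from the concurrent hash trie, or *Ctrie*, of Prokopec, Bagwell and Odersky [15]. A Ctrie keeps immutable contents behind indirection nodes that stay in place. It marks a node with a tomb before merging it into its parent, and any process that meets the tomb finishes the merge.

Each element has a value in a commutative monoid $(M,\oplus,0)$. The operations are `unite(x,y)`, `sameSet(x,y)` and `value(x)`. The last returns the $\oplus$-sum over the set containing $x$. We say that $M$ *has differences* if there is a constant-time function diff such that $u\oplus\mathrm{diff}(u,v)=v$ whenever $v=u\oplus z$ for some $z$. Counts and sums have differences. So do minima and maxima, with $\mathrm{diff}(u,v)=v$, and so do tuples of these.

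We prove four results.

1. For every commutative monoid there is a linearizable implementation in which, with high probability, all operations take $O(\log n)$ steps. For $m=O(n)$ and $p=n^{\Omega(1)}$ this is optimal even in the amortized sense.
2. For monoids with differences there is a linearizable, bounded wait-free implementation with $O(m(\alpha(n,m/n)+\log p))$ expected total work.
3. The second bound is optimal among all algorithms for $m=O(n)$ and every $p$. In this range it equals the best known bound for union-find *without* values.
4. Both implementations use $O(n)$ nodes in expectation.

Section 2 fixes the model and explains why simpler designs fail. Section 3 gives the algorithms. Sections 4 and 5 state the correctness and complexity results, which are proved in the appendix. Section 6 covers related work, and Section 7 lists what remains open.

## 2. Discussion

As in [11], we assume $2\le p\le n\le m$. Processes are asynchronous and use reads, writes and compare-and-swap (CAS). A word holds a pointer or $\Theta(\log m)$ bits. A value occupies $O(1)$ words, and $\oplus$ takes constant time. As in [15], a garbage collector ensures that an address is not reused while it is referenced.

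An adaptive adversary chooses the operations and the schedule. It sees the entire past, with one exception: random bits placed in a new object stay hidden until the CAS that tries to publish that object has been executed. Jayanti and Tarjan make the corresponding assumption through a CAS that writes a random bit. Every oblivious scheduler satisfies it.

Suppose that $p$ processes each link a singleton to the same root $b$. If each adds to the value of $b$ with a CAS loop, then one succeeds per round and the total work is quadratic. They could instead link first and add afterwards. But $b$ may itself be linked in between, and the addition then goes to a node that queries no longer read.

Indirection nodes prevent this loss. We give $b$ an indirection node whose content is recomputed from the nodes below it. It stays connected to the root after $b$ is linked, so a late contribution can still be carried upwards. Two attempts to recompute a node suffice under any contention [1]. A unite takes effect when its contribution reaches a current root.

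The children of $b$ must then be arranged in a tree of bounded degree. A tree with one leaf per process costs $\log p$ steps per link, and a path may contain $\log n$ links. We need the cost of crossing a link to be proportional to the *height gained* by crossing it.

We therefore store the children in hash tries. A child that is $\delta$ levels lower than its parent looks for a place in a trie of depth about $\delta/2$. If it finds none, then many children are probably competing, and this justifies raising the parent.

Helpers create a further difficulty. If each helper drew its own hash code, $p$ helpers of one link would look like $p$ children. A child therefore publishes a *ticket* that fixes its target and hash code, and everyone works on that ticket. A ticket stays usable while the child's tree grows by up to about $\delta/2$ levels. If the tree grows more, that growth pays for the wasted search.

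Two roots of equal height need a different rule. Linking them by identifier can create long chains, and raising both destroys the height bound. We use a constant-time protocol with one coin per node. In expectation it raises at most $5/6$ of the nodes of each height.

These ideas give the $O(\log n)$ bound. The amortized bound does not follow from path compression, because a late contribution must update every node on its original path. We instead stop the trees at height $\Theta(\log p)$. Only $O(n/p^3)$ trees are expected to reach that height, so every process can afford to take part in every merge between them. Such a merge tombs one side and contracts it into the other, as in a Ctrie.

## 3. Algorithm

Figure 1 gives the types. A *head* is an indirection node (*inode*) that plays the role of a union-find node. Each element is a head of height 0 whose record holds the element's value. Every other inode starts with a record of value 0. Pointer fields are null unless stated otherwise.

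The labels of `kids` are `HEAD`, `MATE`, `NEXT` and the $2^{12}$ possible chunks of a hash code, so every inode has constant degree. We have not optimized constants.

```
structure INode {
  main:  Record            // changed by CAS
  kids:  Label -> INode    // each entry is set once
  above: INode             // fixed; null in a head
  claim: Ticket            // set once
}
structure Head extends INode {
  height: integer          // fixed
  up:     INode            // set once
  ticket: Ticket
}
structure Record { val }                  // immutable
structure Ticket { target, coin, hc }     // immutable
```
*Figure 1. Types.*

A head is *tombed* once its `up` field is set, and it is a *root* until then. The inode stored in `up` is the head's *port*. Unlike a Ctrie tomb, this fixes only the position of the head, and its record may still change.

The procedure `cross` in Figure 2 finishes a link on behalf of whoever made it. It carries the current value of the tombed head to the next head above. The local variables `a` and `b` of an operation are its *cursors*.

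```
 1 def child(i, c)
 2   CAS(i.kids[c], null, new INode(above = i))
 3   return READ(i.kids[c])

 4 def propagate(i)
 5   repeat twice
 6     old = READ(i.main)
 7     s = ⊕ of READ(j.main).val over non-null j in i.kids
 8     CAS(i.main, old, new Record(s))
 9   if i.above = null return i else return propagate(i.above)

10 def cross(w)
11   port = READ(w.up)
12   WRITE(port.kids[HEAD], w)
13   return propagate(port)

14 def find(a)
15   while READ(a.up) ≠ null: a = cross(a)
16   return a

17 def value(a)
18   loop
19     a = find(a); rec = READ(a.main)
20     if READ(a.up) = null return rec.val

21 def sameSet(a, b)
22   loop
23     a = find(a); b = find(b)
24     if a = b return true
25     if READ(a.up) = null return false

26 def unite(a, b)
27   loop
28     a = find(a); b = find(b)
29     if a = b return
30     if a.height > b.height swap a and b
31     CAS(a.ticket, null, ticket(a, b, flip()))
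32     a = push(a)
```
*Figure 2. Basic operations.*

The call `ticket(a,u,c)` creates a ticket with *holder* $a$, target $u$ and coin $c$. Its *depth* is $d=\lceil(u.height-a.height)/2\rceil$, and its hash code consists of $d$ fresh random 12-bit chunks. A ticket of depth 0 is a *tie*.

The procedure `push` in Figure 3 works on whichever ticket the head holds, even if another operation created it. For a ticket of depth $d>0$, `reserve` goes to the $d$-th trie of the target and claims the first free inode on the hash path. On success, lines 47–50 link the holder's current root there, unless that root is already high enough. On failure, the ticket is replaced by one with a higher target, which is created by promotion if necessary.

Ties are handled by `duel`. The recursive call in line 71 has coin 1, so it does not recurse again. A finished duel leaves at least one of its two heads tombed.

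```
33 def push(a)
34   r = a.height
35   loop
36     t = READ(a.ticket); u = t.target; d = ⌈(u.height − r)/2⌉
37     if d = 0
38       duel(a, t)
39       if READ(a.up) ≠ null return find(a)
40       u = cross(u)
41     else
42       port = reserve(t, d)
43       if port ≠ null break
44       h = u.height + d
45       while u.height < h: { promote(u, h, null); u = cross(u) }
46     CAS(a.ticket, t, ticket(a, u, t.coin))
47   loop
48     a = find(a)
49     if a.height ≥ r + d return a
50     CAS(a.up, null, port)

51 def reserve(t, d)
52   i = t.target
53   repeat d times: i = child(i, NEXT)
54   for k = 1..d
55     i = child(i, t.hc[k]); CAS(i.claim, null, t)
56     if READ(i.claim) = t return i
57   return null

58 def promote(v, h, t)
59   CAS(v.up, null, new Head(height = h, claim = t))

60 def duel(a, t)
61   b = t.target; h = a.height
62   CAS(b.ticket, null, ticket(b, a, flip()))
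63   s = READ(b.ticket)
64   if t.coin = s.coin
65     promote(a, h + 1, null)
66   else if t.coin = 1
67     promote(b, h + 1, t)
68     if READ(b.up).claim = t
69       CAS(a.up, null, child(cross(b), MATE))
70   else
71     if s.target.height = h: duel(b, s)
72     promote(b, h + 1, null)
```
*Figure 3. Linking operations.*

This completes the **basic algorithm**. The **pooled algorithm** requires a monoid with differences. Let $L=\lceil\log_2p\rceil$ and $\Lambda=24L$, and make the following changes.

- A promotion that requests a height $h\ge\Lambda$ creates a *pool*, which is a head of height $\Lambda$ that is never tombed. The loop in line 45 also stops at a pool.
- A head linked to a pool is an *exit*, and its port is the pool itself. This applies to line 69 as well. For an exit $w$, `cross(w)` calls `ship(w)` and returns the pool.
- If the target read in line 36 is a pool, `push` takes that pool as `port`, sets $d=\Lambda-r$ and goes to line 47.
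- If line 19 finds a pool, the operation returns `poolValue(a)`. If line 23 or 28 finds two distinct pools, the operation finishes with `poolSameSet` or `poolUnite`, respectively.

Below each pool is a binary trie of depth $L$, built lazily with `child`. Its leaf `leaf(g,j)` belongs to process $j$. Records gain a flag `tomb` and a number `seq`. The number starts at 0, and line 8 sets it to `old.seq + 1`.

Merges of pools are recorded in a shared list of immutable *events* joined by set-once `next` fields. The list starts with a dummy event. Each process replays the list into a private sequential union-find structure. Its sets are called *classes*, and each class has a *leader* pool.

The variable `last` is private and points to the last event replayed. The values `base[g]` are also private and start at 0. A process keeps its private data for pool $g$ at its own leaf of $g$, so it can reach them in $O(L)$ steps.

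An exit passes its value on in *shipments*. Each shipment adds a difference to one leaf. The exit's field `sent` holds its latest shipment and is initially null. The record `EMPTY` has value 0 and number $-1$.

```
73 def sync()
74   while (e = READ(last.next)) ≠ null
75     for j = 1..p
76       i = leaf(e.src, j)
77       repeat rec = READ(i.main)
78       until rec.tomb or CAS(i.main, rec, tombed copy of rec)
79       base[e.dst] = base[e.dst] ⊕ rec.val
80     base[e.dst] = base[e.dst] ⊕ base[e.src]
81     join the two classes, with leader e.dst; last = e

82 def poolUnite(a, b)
83   loop
84     sync(); if leader(a) = leader(b) return
85     CAS(last.next, null, new Event(src = leader(a), dst = leader(b)))

86 def poolSameSet(a, b)
87   sync(); return leader(a) = leader(b)

88 def poolValue(a)
89   loop
90     sync(); g = leader(a); rec = READ(g.main)
91     if READ(last.next) = null return base[g] ⊕ rec.val

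92 def settle(s)
93   if s = null return EMPTY
94   if not s.old.tomb: CAS(s.leaf.main, s.old, s.rec)
95   if READ(s.leaf.main).seq < s.rec.seq return s.from
96   propagate(s.leaf.above); sync(); return s.to

97 def ship(w)
98   goal = READ(w.main).seq
99   loop
100    s = READ(w.sent); from = settle(s)
101    if from.seq ≥ goal return
102    sync(); i = leaf(leader(w.up), myId)
103    old = READ(i.main); to = READ(w.main)
104    rec = new Record(old.val ⊕ diff(from.val, to.val), old.seq + 1)
105    CAS(w.sent, s, new Shipment(from, to, leaf = i, old, rec))
```
*Figure 4. Pool operations.*

## 4. Correctness

An implementation is *linearizable* if every operation appears to take effect at one instant between its invocation and its response [8]. We first treat the basic algorithm. Nothing in this section depends on the random choices.

The *parent* of a tombed head is the head reached from its port by following `above` fields. A child is an *heir*, a *mate* or a *guest* according to whether it was linked in line 59, 69 or 50.

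A record installed in line 8 *counts* the records of heads that were read in line 7. It also counts everything counted by the records of non-head inodes read there. The *content* of an element's record is that element. The content of any other record is the union of the contents of the records it counts. We write $C(v)$ for the content of the current record of $v$.

The pair $\{x,y\}$ is an *edge* from the moment `unite(x,y)` is invoked. A nonempty set is *exposed* while it is the content of a root.

**Lemma 1 (Shape).** A parent is higher than its child, and each port is used by at most one head.

**Lemma 2 (Refresh).**
(a) The value of a record is the sum over its content.
(b) A later record of an inode counts the same or later records of each child, so contents only grow.
(c) When `cross(w)` returns $u$, the set $C(u)$ includes what $C(w)$ was at the call.

**Lemma 3 (Links).** When a head $w$ becomes a mate or guest of $u$, some edge has one end in $C(w)$ and the other in $C(u)$.

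**Lemma 4 (Nesting).** If $S$ is exposed at some time, $S'$ is exposed at the same or a later time, and the two intersect, then $S\subseteq S'$.

**Lemma 5 (Connectivity).** The content of every head is connected by edges that lie inside it.

Appendix A defines $C(g)$ for a pool $g$ as the content of its whole class, and counts these contents as exposed.

**Lemma 6 (Pools).** In the pooled algorithm, contents only grow, and Lemmas 2(c), 3, 4 and 5 also hold for pools. The result of `poolValue` is the sum over $C(g)$ at its last read of `g.main`.

**Theorem 1 (Linearizability).** Both algorithms are linearizable.

## 5. Complexity

Let $N_0=n$. For $h>0$, let $N_h$ be the number of successful promotions that request height $h$ during the entire execution. Apart from pools, this is the number of heads of height $h$. Let $H$ be the largest height.

A hash code has $O(H)$ bits. We count drawing one as a single step, which is justified when $H=O(\log n)$.

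**Lemma 7 (Steps).** An operation takes $O(1+H)$ steps outside the procedures of Figure 4.

**Lemma 8 (Duels).** The expected number of heads of height $h$ that are promoted in `duel` is at most $\frac56\mathbb E[N_h]$.

A pair $(u,d)$ *overflows* if `reserve` returns null for some ticket with target $u$ and depth $d$.

**Lemma 9 (Overflows).** The expected number of overflowing pairs $(u,d)$ with a given depth $d$ and with $u$ of height $j$ is at most $2\cdot64^{-d}\,\mathbb E[N_{j-2d}+N_{j-2d+1}]$.

**Lemma 10 (Height).** In both algorithms, $\mathbb E[N_h]\le n(11/12)^h$.

**Theorem 2 (Steps per operation).** Fix $c>0$. With probability at least $1-n^{-c}$, every operation in an execution of the basic algorithm takes $O(\log n)$ steps. The structure has $O(n)$ nodes in expectation.

**Theorem 3 (Total work).** The pooled algorithm is bounded wait-free and has $O(n)$ nodes in expectation. It performs $m$ operations in $O(m(\alpha(n,m/n)+\log p))$ expected total work.

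The following bound is an application of known wake-up techniques [9, 12]. We include its proof to show that it holds in our model.

**Theorem 4 (Lower bound).** Consider any linearizable implementation with set sizes that uses reads, writes and CAS. The adversary can force $\Omega(n\log p)$ total work with $O(n)$ operations, for every outcome of the random choices.

Fredman and Saks [6] proved that $O(n)$ sequential union-find operations require $\Omega(n\,\alpha(n,1))$ accesses to words of $O(\log n)$ bits. If each value holds the size and the least element of its set, both lower bounds apply. The complexity of the problem for $m=\Theta(n)$ is therefore $\Theta(n(\alpha(n,1)+\log p))$.

## 6. Related work

Anderson and Woll [3] gave the first wait-free union-find algorithm. Its work can be linear in $p$ per operation. Jayanti and Tarjan [11], partly with Boix-Adserà [12], reduced the dependence on $p$ to logarithmic. Our retry loop follows these algorithms, and raising a root on a coin flip comes from their randomized linking by rank. Alistarh, Fedorov and Koval [2] compare implementations experimentally.

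Recomputing a node twice is due to Afek, Dauber and Touitou [1]. Jayanti [10] used it for aggregates over a fixed tree, and Naderibeni and Ruppert [14] used it for a polylogarithmic queue. Fatourou and Ruppert [5] applied it to tries and search trees, linearizing an update when it reaches the root. Wrench et al. [18] extended this to balanced trees. We use the same linearization principle. Those trees have one permanent root and bounded degree, whereas the roots of a union forest change and can acquire many children at once. Sela and Petrank [16] compute the size of a single concurrent set in time linear in $p$.

From Ctries [15] we take hashed branching over stable indirection nodes, the tomb that precedes a merge, and the rule that anyone may finish the merge. Placing a key at the first free node of its hash path is the digital search tree of Coffman and Eve [4]. Duels are related to random mating [13]. Replaying a shared list of events follows Herlihy's universal construction [7].

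We know of no earlier lock-free union-find structure with linearizable set sizes whose work per operation is sublinear in $p$.

## 7. Conclusion

Set values can be added to concurrent union-find with full linearizability. For a linear number of operations, and values with differences, the resulting work is optimal and matches the best known bound without values.

Several questions remain. Our bounds need randomization and a scheduler that cannot see unpublished random bits. The two upper bounds come from different algorithms, and a single operation of the pooled algorithm may have to replay many events. We do not know whether differences are necessary for Theorem 3, or whether its $\log p$ term can be reduced when $m$ is much larger than $n$.

## Appendix A. Proof of correctness

**Proof of Lemma 1.** The height claim is immediate for heirs and mates. Suppose a guest is linked using a ticket of depth $d\ge1$ whose holder has height $r$. By line 49 the guest has height at most $r+d-1$. The target has height at least $r+2d-1$. The gap is therefore at least $d$.

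A new head is the port of its heir only. Its `MATE` inode is used only by the holder of the tie stored in its `claim`.

A trie inode is used only for the one ticket that claimed it. Every attempt in line 50 with that ticket is made on the holder or one of its ancestors, at a height below $r+d$. After one attempt succeeds, all such heads are tombed. ∎

**Proof of Lemma 2.** (a) By Lemma 1, a record counts at most one record of each child. The content of a head lies in its subtree, and distinct children have disjoint subtrees. The claim follows by induction.

(b) A successful CAS in line 8 uses reads of `kids` made after the replaced record was installed. These reads are later than the ones that produced the replaced record. The claim follows by induction from the bottom of the structure.

(c) We show that `propagate(i)` leaves in $i$ a record computed from reads made after the call began. This is clear if either CAS succeeds. If both fail, the record read in the second attempt was installed after the first attempt began. The process that replaced this record read it first and read the kids afterwards. Apply this observation at each inode from the port upwards, and use (b). ∎

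**Proof of Lemma 3.** By Lemma 2, each cursor's content always includes the argument from which that cursor started.

We claim that every published ticket has an edge with one end in the content of its holder and the other in the content of its target. In line 31 this is the caller's edge. In line 62 it is the edge of $t$, reversed. In line 46 it is the edge of $t$, whose second end has been carried to the new target by `cross`.

Before line 50, `find` has carried the first end from the holder to the head being linked. Before the CAS in line 69, `cross(b)` has carried the second end to the new parent. ∎

**Proof of Lemma 4.** Let $S$ and $S'$ be exposed at $v$ and $v'$, and let $x$ lie in both. Both heads are on the path above $x$. Since $v'$ is a root at the later time, it is $v$ or an ancestor of $v$. If $v'=v$, use Lemma 2(b).

Otherwise the record of $v'$ contains $x$ through a chain of counted records, one of which belongs to $v$. That record of $v$ was read after line 12 had been executed for $v$, hence after $v$ was tombed. It therefore contains $S$. ∎

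**Proof of Lemma 5.** We use induction on the time at which a record is installed. Let $\sigma'$ replace $\sigma$ in a head $u$. Every record counted by $\sigma'$ has connected content.

If $\sigma$ has empty content, then by Lemma 3 the head $u$ has no mate or guest yet. So $\sigma'$ counts at most a record of the heir, and its content is connected. This also shows that every nonempty record of $u$ counts a nonempty record of the heir.

Otherwise the content of $\sigma$ is connected and is included in that of $\sigma'$. Consider a child $w$ counted by $\sigma'$. If $\sigma$ counts a nonempty record of $w$, the newer record of $w$ overlaps the content of $\sigma$. If not, $w$ is a mate or guest, linked before $\sigma'$ was installed. Lemma 3 then gives an edge from the counted record of $w$ to the content of $\sigma$. ∎

**Definition (Classes).** An event is *complete* once all $p$ leaves of its source are tombed. A process appends an event only after replaying all earlier ones. Events therefore complete in list order, and each joins the leaders of two distinct classes. The *classes* at a given time are those formed by the complete events. At the last read in `sync`, they coincide with the caller's private classes.

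**Definition (Shipments).** We consider only shipments that are installed in line 105. A shipment is *deposited* if line 94 succeeds for it, and *void* if its leaf is tombed first. A shipment deposited in a pool $g$ becomes *committed* at the first moment when one of the following holds:

1. The record of $g$ includes the deposit, and no event with source $g$ has been appended.
2. An event with source $g$ is complete.

For each exit of a pool in a class, take the content of the `to` record of its last committed shipment, if it has one. The union of these sets is the *content of the class*. It is written $C(g)$ for any pool $g$ in the class, and it is exposed whenever it is nonempty.

**Proof of Lemma 6.** The structure below the exits behaves as in the basic algorithm.

*Shipments.* A shipment is replaced in `sent` only by a process that has settled it. Its creator goes around the loop of `ship` again, and so builds no further shipment until this one has been settled by someone. Until then, its leaf can change only by this deposit or by tombing. Line 95 therefore correctly distinguishes void shipments from deposited ones.

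A deposited shipment is committed by the end of line 96. Indeed, `propagate` brings it into the pool's record, and if an event with that source was appended first, `sync` completes the event.

By induction, `settle` returns `EMPTY` or the `to` record of a committed shipment. The committed shipments of an exit form a chain that starts at `EMPTY`. In this chain each `from` is the preceding `to`, and each `to` was read after its `from`. Hence contents grow, and the differences sum to the value of the last committed record. Line 101 gives Lemma 2(c), and the proof of Lemma 3 then applies unchanged.

*Values.* A shipment goes to a pool in the same class as its exit's pool. At the last read of `g.main` in `poolValue`, the caller has replayed every event appended so far, by line 91. The committed shipments of the class are then exactly those included in that record and those deposited in the other pools of the class. The latter sum to `base[g]`. The result is therefore the sum over $C(g)$.

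*Nesting.* Let $x\in S\cap S'$. If $S'$ belongs to a root that is not a pool, then $x$ lies below no exit, and the earlier proof applies.

Suppose $S'$ is the content of a class. Then $x$ lies in a record of the unique exit above $x$, and that record was read after the exit was tombed. If $S$ belonged to a root that was not a pool, the earlier proof shows that this record contains $S$. If $S$ was the content of a class, then $S\subseteq S'$ because classes only merge and their contents grow.

*Connectivity.* An event is appended only when some edge joins the contents of its two classes, namely the caller's edge. By Lemma 3, a class with empty content consists of a single pool whose only exit is its heir.

The induction of Lemma 5 now applies. A newly committed record is connected. It is the first content of its class, or it overlaps the previous content, or it is joined to that content by the edge of Lemma 3. When an event completes, its edge joins the two contents. ∎

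**Proof of Theorem 1.** Call a set a *block* if it is maximal among the sets exposed so far. By Lemma 4 the blocks partition the elements, and every currently exposed set is a block. Initially the blocks are singletons. We linearize the operations so that the abstract partition always equals the partition into blocks.

The blocks change only when a new set $S$ is exposed. By Lemma 4, $S$ is a union of previous blocks. By Lemma 5, we can choose edges inside $S$ that form a spanning tree on those blocks. Linearize the corresponding unites at this instant. Each has been invoked. None has returned or been linearized, since its two ends would then already share a block.

A unite that returns without having been chosen is linearized at the last read of its final `find(b)`, or of its final `sync` if it ends in `poolUnite`. Both arguments then lie in one exposed set, so the operation has no effect.

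A `sameSet` is linearized at the last read of its final `find(b)`. If it returns true, both arguments lie in one exposed set at that time. If it returns false, line 25 shows that both cursors were roots at that time, and they expose disjoint blocks. If it ends in `poolSameSet`, we use the last read of `sync` instead.

A `value` is linearized at its last read of `main` in line 19 or 90. By line 20 and Lemma 2(a), or by Lemma 6, it returns the sum over the block of its argument. ∎

## Appendix B. Proofs of the complexity bounds

**Proof of Lemma 7.** The port of an heir or mate is at distance at most 1 from the parent. The port of a guest is at distance at most $2d$, and the height gap is at least $d$ by the proof of Lemma 1. So `cross` costs $O(\text{height gained})$, and `find` costs $O(1+\text{height gained})$. A duel costs $O(1)$, since line 69 crosses only the link of an heir.

All helpers of a ticket get the same result from `reserve`, because claims are permanent. If the ticket is replaced, they also compute the same next target. For a tie, this is the parent of the old target. Otherwise it is the first ancestor that has height at least $h$ or is a pool.

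Suppose one call of `push` handles tickets whose targets are $\delta_1<\dots<\delta_k$ levels above $r$. Line 44 gives $\delta_{i+1}\ge\frac32\delta_i$, except possibly when the last target is a pool. All reservations together therefore cost $O(\delta_k)$. The crossings in lines 40 and 45 cover disjoint height intervals within $[r,r+\delta_k]$, so they also cost $O(\delta_k)$.

The call returns a head of height at least $r+\max(1,\delta_k/2)$. Each repetition of lines 48–50 gains height. Thus `push` costs $O(\text{height gained})$.

Every repetition of the loop in `value`, `sameSet` or `unite` raises a cursor. There are at most two cursors, and each gains at most $H$. ∎

**Proof of Lemma 8.** The *coin of a head* is the coin of its first ticket, which all later tickets inherit. Only a first ticket can be a tie. All duels for a given tie take the same branch, and the promotion in that branch concerns one fixed head. We call the tie *responsible* for the promotion if it succeeds. Each tie is responsible for at most one promotion.

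Let $P_{65},P_{67},P_{72}$ count the heads of height $h$ promoted in the indicated lines, and let $P$ be their sum. We need two facts.

*(i) A head $b$ promoted in line 72 never holds a responsible tie.* Suppose it does. The coin of $b$ is 1. Before line 72 is reached, some duel for the tie of $b$ has finished. This happened in line 71, or before the tie was replaced in line 46.

If that duel took line 65, it left $b$ tombed. Otherwise it took line 67, after which the `up` field of its target was final. Since the tie is responsible, the test in line 68 succeeded, and line 69 left $b$ tombed. In both cases the promotion in line 72 fails, a contradiction.

*(ii) A head whose tie is responsible for a promotion in line 67 is not promoted in any duel.* Line 65 does not apply to it, because its own tie takes another branch. Line 67 promotes only heads with coin 0, and its coin is 1. Line 72 is excluded by (i).

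The $P$ responsible ties have distinct holders, so (i) gives $P+P_{72}\le N_h$. The $P$ promoted heads are distinct, so (ii) gives $P+P_{67}\le N_h$. Adding these inequalities and $P_{65}$ yields
$$3P\le2N_h+P_{65}.$$

Now take a tie with holder $a$ and target $b$, and consider the publication of the later of the first tickets of $a$ and $b$. Which pairs this publication completes is determined before its coin is revealed. For each such pair, the coins are equal with conditional probability $1/2$. There are at most $N_h$ ties at height $h$, so $\mathbb E[P_{65}]\le\frac12\mathbb E[N_h]$. Hence $\mathbb E[P]\le\frac56\mathbb E[N_h]$. ∎

**Proof of Lemma 9.** Let $T$ count the published tickets of depth $d$ whose target has height $j$. Their holders have height $j-2d$ or $j-2d+1$. The successive tickets of one holder have strictly increasing target heights. Therefore $T\le N_{j-2d}+N_{j-2d+1}$, where $N_h=0$ for $h<0$.

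If $(u,d)$ overflows, the last inode on some ticket's hash path was claimed by another ticket. Both tickets then have target $u$, depth $d$ and the same hash code.

Put $s=64^d$, so that there are $s^2$ hash codes. Call a ticket *unlucky* if it is among the first $s$ tickets published for its pair and repeats the code of an earlier one. Given everything before its publication, a ticket is unlucky with probability at most $1/s$. The expected number of unlucky tickets is thus at most $\mathbb E[T]/s$.

An overflowing pair has an unlucky ticket or more than $s$ tickets. At most $T/s$ pairs are of the second kind. ∎

**Proof of Lemma 10.** A promotion requesting height $h+1$ occurs either in a duel at height $h$, or in line 45 for an overflowing pair $(u,d)$ with $u.height=h+1-d$.

Each such pair causes at most one promotion. Its attempts are all made on the path from $u$ upwards, on heads that are below the requested height and are not pools. After one attempt succeeds, all these heads are tombed.

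Let $\gamma=11/12$, and assume the bound for all heights up to $h$. By Lemmas 8 and 9,
$$
\mathbb E[N_{h+1}]\le\tfrac56n\gamma^h+\sum_{d\ge1}2\cdot64^{-d}\,n\big(\gamma^{h+1-3d}+\gamma^{h+2-3d}\big)
\le n\gamma^h\Big(\tfrac56+4\sum_{d\ge1}q^d\Big),
$$
where $q=\gamma^{-3}/64=27/1331<1/49$. Thus $4\sum_d q^d<1/12$, and the right side is at most $n\gamma^{h+1}$. ∎

**Proof of Theorem 2.** Lemma 10 gives $\Pr[H\ge h]\le12n\gamma^h$. Since $\gamma^8<1/2$, this is at most $n^{-c}$ for $h\ge8(c+1)\log_2n+32$. Lemma 7 gives the step bound.

A head of height $h$ has at most one `MATE` inode and a `NEXT` chain of length at most $h$. These nodes and the heads number $O(\sum_h(h+1)N_h)$, which has expectation $O(n)$.

Every other inode is claimed, apart from at most $p$ that are about to be claimed. The tickets of one holder claim at most one inode in total, since a successful ticket is never replaced. Each inode retains $O(1)$ records and tickets. ∎

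**Proof of Theorem 3.** Let $K$ be the number of pools. Their heirs have disjoint subtrees, so $K\le n$. By Lemma 10,
$$\mathbb E[K]\le12n\gamma^{\Lambda}\le12n/p^3.$$
There are at most $K$ events. By Lemma 7, each operation takes $O(\Lambda)=O(L)$ steps outside Figure 4.

*Calls to `ship`.* A call occurs either when a cursor moves to a pool, or inside a `push` that then returns a pool. One `push` makes $O(1)$ such calls, and a cursor that reaches a pool stays there. Each operation therefore calls `ship` $O(1)$ times.

*Void shipments.* If a shipment is void, an event has been appended whose source is that shipment's pool. Before its creator builds another shipment, it replays this event in line 102, and it never chooses that pool again. So there are at most $p$ void shipments per event.

For the same reason, at most one deposit reaches a given leaf after the event has been appended. The loop in lines 77–78 thus takes $O(1)$ steps.

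*Iterations.* Each unfinished iteration of `ship` ends with a CAS on `sent`, so successive iterations see distinct shipments. From the third iteration on, the shipment seen was built by a process that read `w.sent`, and then `w.main`, after line 98 of our call. Its `to` record has number at least `goal`. The loop therefore continues only if this shipment is void.

A process is delayed at most once by each void shipment. A repetition of the loop in `poolUnite` or `poolValue` can be charged to an event that the caller then replays. These three loops consequently make $O(m+Kp^2)$ iterations in total.

Apart from replays, an iteration costs $O(L)$ steps and $O(1)$ private finds. Replaying one event costs one process $O(pL)$ steps and $O(1)$ private union-find operations. The total cost is $O((m+Kp^2)L)$, plus $Q=O(m+Kp^2)$ private union-find operations.

*Private structures.* With union by size and path compression, $f\ge K$ operations on at most $K$ nodes cost $O(f\,\alpha(K,f/K))$ [17]. Pad each process's sequence with $\lceil Km/n\rceil$ finds. Since $\alpha$ is nondecreasing in its first argument and nonincreasing in its second, all private structures together cost
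$$O\big((Q+pKm/n)\,\alpha(n,m/n)\big).$$
Substituting the bound on $\mathbb E[K]$ gives the stated expected work.

The counts above, together with $K\le n$, also bound the steps of each single operation by a polynomial in $n$, for every outcome of the coins. Pools, events and private structures use $O(Kp)$ nodes, and each exit retains one shipment. The remaining space is bounded as in Theorem 2. ∎

**Proof of Theorem 4.** The claim is trivial for constant $p$. Start from a configuration with no pending operations, and take $p$ untouched elements $z,x_1,\dots,x_{p-1}$. Process $i<p$ performs `unite`$(x_i,z)$ and then asks for the size of the set containing $z$. The $j$-th process to finish its unite must receive an answer of at least $j+1$.

Fix all random choices. Run the processes in rounds, with one step per unfinished process in each round. Within a round, schedule the steps in this order:

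1. Reads, and CAS steps whose expected value differs from the cell's value at the start of the round.
2. The remaining CAS steps.
3. Writes.

This schedule does not inspect the values about to be written. At most one CAS changes a given cell in a round, and we call its process the *winner* of that cell.

We assign a set of processes to each process and each cell. Initially $U_0(i)=\{i\}$ and $U_0(c)=\emptyset$. In round $r$, let $J(c)$ be the union of $U_{r-1}(c)$ and the set $U_{r-1}$ of the winner of $c$, if there is one. A process that reads $c$ or applies a CAS to it adds $J(c)$ to its own set. A cell that is written takes the set $U_{r-1}$ of its last writer, and any other cell takes $J(c)$. After round $r$, every set has size at most $3^r$.

For a set $S$ of processes, form another execution that keeps the round-$r$ step of process $i$ exactly when $U_{r-1}(i)\subseteq S$. We claim that every process or cell with $U_r\subseteq S$ has the same state after round $r$ in both executions.

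By induction, each retained step is the same instruction in both. If a cell is written and $U_r(c)\subseteq S$, its last writer is retained and still comes last. If $J(c)\subseteq S$, the cell starts the round with the same value, its winner is retained, and no other CAS changes it. Every retained read or CAS on that cell then has the same result. This proves the claim.

Suppose process $i$ finishes in round $r$ with an answer of at least $j+1$. Take $S=U_r(i)$. The process gives the same answer in an execution where only members of $S$ take steps, so linearizability requires $|S|\ge j$. Hence $r\ge\log_3j$.

The total work is at least $\sum_{j<p}\log_3j=\Omega(p\log p)$. Repeating the construction on $\lfloor n/p\rfloor$ disjoint groups of elements uses at most $2n$ operations and forces $\Omega(n\log p)$ work. ∎
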